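\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Me}{\mathcal{M}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\WVP}{\mathrm{WVP}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\PFR}{\mathrm{PFR}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Large cardinals from functors on sets]{Strong and supercompact cardinals from functors on sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

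\begin{abstract}
We show that a supercompact cardinal exists if and only if, for some $\kappa$, every pair of self-maps of a set is obtained from a pair of self-maps of a set of size less than $\kappa$ by applying an endofunctor of the category of sets. With functors of several variables, the same statement is equivalent to the existence of a strong cardinal. The functors are arbitrary. The main tool (theorem \ref{rep}) says that a homomorphism between full transformation monoids is induced by an elementary embedding of the universe as soon as its range contains certain maps. It follows that the Vop\v{e}nka Principle and the Weak Vop\v{e}nka Principle for $\mathbf{\Sigma_2}$-definable classes are each equivalent to a single statement about monoids. Woodin and Vop\v{e}nka cardinals have similar characterizations.
\end{abstract}
\maketitle

\section{Introduction}

Measurable cardinals can be recognized in elementary category theory. By a theorem of Trnkov\'a \cite{Tr} and Blass \cite{Bl}, one exists if and only if some exact endofunctor of $\Set$ is not isomorphic to the identity. Much higher up, the Vop\v{e}nka Principle ($\VP$) and the Weak Vop\v{e}nka Principle ($\WVP$) have many equivalents in the theory of locally presentable categories (\cite{AR}, Chapter 6), and Wilson \cite{W} proved that $\WVP$ is equivalent to ``$\OR$ is Woodin''.

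Strong and supercompact cardinals enter this picture through definability. Restricted to classes that are $\Sigma_2$-definable with parameters, $\VP$ is equivalent to the existence of a proper class of supercompact cardinals \cite{Ba, BCMR}. Bagaria and Wilson \cite{BW} showed that the same restriction of $\WVP$ is equivalent to the existence of a proper class of strong cardinals. In these results the L\'evy hierarchy is part of the statement, and the large cardinals are extracted from classes of structures built on the sets $V_\alpha$. It is natural to ask for plain algebraic statements with the same strength. In this spirit, Boney and Lieberman (\cite{BL}, section 6) record the question of whether Woodin, supercompact, Vop\v{e}nka and $C^{(n)}$-extendible cardinals can be characterized by properties of accessible functors.

We give such statements, and they involve only the category of sets. Call $\langle X,f,g\rangle$ a \emph{pair} if $X$ is a non-empty set and $f,g:X\to X$. A functor $F:\Set\to\Set$ turns it into $\langle FX,Ff,Fg\rangle$. Likewise, a functor $F:\Set^I\to\Set$ can be applied to an $I$-indexed family of pairs. Consider, for a cardinal $\kappa$:
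\begin{itemize}
\item[(1)] Up to isomorphism, every pair is obtained by applying a functor to a pair of size less than $\kappa$.
\item[(2)] Up to isomorphism, every pair is obtained by applying a functor to a family of pairs of size less than $\kappa$.
\end{itemize}
The main theorems (\ref{thmstrong}, \ref{thmsc}) show that \emph{the least $\kappa$ satisfying (1) is the least supercompact cardinal, and the least $\kappa$ satisfying (2) is the least strong cardinal}, where in each case either side exists if the other does. It makes no difference whether the functors are required to be accessible.

The parameterized versions concern the monoids $T(X)$ of all self-maps of a set. These monoids satisfy the solution set condition in the category of monoids if and only if $\mathbf{\Sigma_2}$-$\VP$ holds. Their products form a weakly reflective subcategory if and only if $\mathbf{\Sigma_2}$-$\WVP$ holds (corollaries \ref{corstrong}, \ref{corsc}). So each of the two principles is equivalent to one of its most concrete instances. Restricting (1) and (2) to families of pairs gives characterizations of Vop\v{e}nka and Woodin cardinals (theorems \ref{thmwoodin}, \ref{thmvop}). This answers the question in \cite{BL} for Woodin, supercompact and Vop\v{e}nka cardinals. We do not obtain a characterization of extendible cardinals.

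Deriving (1) and (2) from large cardinals is easy, by the arguments of Magidor \cite{Ma} and of \cite{BW}, respectively. The work is in the converses. Exact functors are directed unions of ultrapowers \cite{Bl}, and are closely related to Keisler's limit ultrapowers \cite{Ke}. But in (1) and (2) the functor need not preserve any limits or colimits, and nothing is known about the small pairs except their size. We show that a suitable choice of the \emph{large} pair forces the functor to act as an elementary embedding of the universe (theorem \ref{rep}). The proof uses the description of ultrafilters by three-part partitions, due to Galvin and Horn \cite{GH}. The reduction to two maps is the theorem of Sierpi\'nski \cite{Si} and Banach \cite{Ban}.

The closest earlier results known to us are model-theoretic. Magidor \cite{Ma} characterized the least supercompact cardinal by a L\"owenheim--Skolem--Tarski property of second-order logic. Osinski and Wilson \cite{OW} characterized $\Pi_n$-strong cardinals by L\"owenheim--Skolem properties of class-sized sort logics, and they report a related characterization of supercompactness due to Wilson. Item (3) of theorem \ref{thmstrong} is a property of this kind in which only equations between unary operations occur.

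\section{Preliminaries}

We work in ZFC. By $j:V\to N$ we always mean an elementary embedding into a transitive class. For large cardinals we refer to \cite{Kan}. We use Kunen's theorem in the form that there is no non-trivial elementary embedding $V_{\nu+2}\to V_{\nu+2}$ (\cite{Kan}, section 23).

\subsection{Images under functors}
Let $M$ be a monoid. An \emph{$M$-set} is a non-empty set $X$ with a monoid homomorphism $M\to T(X)$, written $m\mapsto m^X$. Thus pairs are $M_2$-sets, where $M_2$ is the free monoid on two generators.

\begin{definition}
An $M$-set $Y$ is an \emph{image} of a family $\vec X=\langle X_i:i\in I\rangle$ of $M$-sets if there is a functor $F:\Set^I\to\Set$ such that $Y$ is isomorphic to the set $F(\vec X)$ with each $m\in M$ acting as $F(\langle m^{X_i}\rangle_{i\in I})$. If the family has a single member $X$, we say that $Y$ is an image of $X$.
\end{definition}

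A set of $M$-sets is regarded as a family indexed by itself. The next lemma shows that being an image is first-order expressible.

\begin{lemma}\label{kan}
The following are equivalent:
\begin{enumerate}
\item $Y$ is an image of $\vec X$.
\item $Y$ is an image of $\vec X$ under an accessible functor.
\item There is a monoid homomorphism $\Phi:\prod_{i\in I}T(X_i)\to T(Y)$ with $\Phi(\langle m^{X_i}\rangle_{i\in I})=m^Y$ for all $m\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(2)$\Rightarrow$(1) is trivial. For (1)$\Rightarrow$(3), note that $\prod_i T(X_i)$ is the endomorphism monoid of $\vec X$ in $\Set^I$. For (3)$\Rightarrow$(2), take the left Kan extension: $F(\vec Z)$ is the quotient of $\mathrm{Hom}(\vec X,\vec Z)\times Y$ by the equivalence relation generated by $(hb,y)\sim(h,\Phi(b)(y))$. This functor is a small colimit of representables, hence accessible. The map $(b,y)\mapsto\Phi(b)(y)$ induces an isomorphism of $M$-sets $F(\vec X)\to Y$.
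\end{proof}

If every $X_i$ is isomorphic to a member of a set $S$, there is an evident homomorphism $\prod_{X\in S}T(X)\to\prod_iT(X_i)$ respecting the actions. So every image of $\vec X$ is then an image of $S$.

\begin{lemma}[\cite{Si, Ban}]\label{banach}
If $Y$ is infinite and $m_n\in T(Y)$ for $n\geq1$, then there are $f,g\in T(Y)$ with $m_n=f^2g^nfg$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
Partition $Y$ into sets $Y_n$, $n\geq0$, and partition $Y_0$ into sets $Y_{0,n}$, $n\geq1$, all of size $|Y|$. Let $g$ map each $Y_n$ bijectively onto $Y_{n+1}$. For $n\geq1$, let $f$ map $Y_n$ bijectively onto $Y_{0,n}$. Then $d_n:=fg^nfg$ is already defined, and is a bijection $Y\to Y_{0,n}$. Let $f$ be $m_nd_n^{-1}$ on $Y_{0,n}$.
\end{proof}

\subsection{Strong and supercompact cardinals}
A cardinal $\mu$ is \emph{strong} if for every $\beta$ there is $j:V\to N$ with $\crit(j)=\mu$, $j(\mu)>\beta$ and $V_\beta\subseteq N$. It is \emph{$\lambda$-supercompact}, for $\lambda\geq\mu$, if there is a normal fine $\mu$-complete ultrafilter on $\mathcal P_\mu\lambda$. It is \emph{supercompact} if this holds for all $\lambda\geq\mu$. For a class $A$ we put $j(A)=\bigcup_\alpha j(A\cap V_\alpha)$. The next two facts are standard in substance, and we prove them in the form we need.

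\begin{lemma}\label{iterate}
Suppose $j:V\to N$ has critical point $\mu<\beta$, where $\beta$ has uncountable cofinality, $V_\beta\subseteq N$, and $j(A)\cap V_\beta=A\cap V_\beta$. Then there is an embedding with the same properties that sends $\mu$ above $\beta$.
\end{lemma}

\begin{proof}
Let $j^n:V\to N_n$ be the $n$-fold composite of $j$, so that $N_{n+1}=j(N_n)$. Suppose $V_\beta\subseteq N_n$ and $j^n(A)\cap V_\beta=A\cap V_\beta$. Applying $j$ and intersecting with $V_\beta$ gives the same for $n+1$. So all the $j^n$ have the stated properties. If $j^n(\mu)\leq\beta$ for all $n$, then $\nu=\sup_nj^n(\mu)$ is less than $\beta$ and is fixed by $j$. Then $j\restriction V_{\nu+2}$ contradicts Kunen's theorem.
\end{proof}

\begin{proposition}\label{extract}
Suppose that for arbitrarily large $\beta$ of uncountable cofinality there is $j:V\to N$ with $V_\beta\subseteq N$ and $\gamma\leq\crit(j)\leq\kappa$.
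\begin{enumerate}
\item There is a strong cardinal in $[\gamma,\kappa]$.
\item If the embeddings also satisfy $j(\crit(j))\leq\kappa$, then there is a supercompact cardinal in $[\gamma,\kappa]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Some $\mu$ is the critical point for arbitrarily large $\beta$. Apply lemma \ref{iterate}.

(2) Suppose not. For each uncountable cardinal $\delta\in[\gamma,\kappa]$, let $\nu(\delta)$ be the least $\lambda\geq\delta$ such that $\delta$ is not $\lambda$-supercompact. Take $\beta$ above all the $\nu(\delta)$, and $j$ as in the hypothesis. Let $\mu=\crit(j)$, $\delta=j(\mu)$ and $\nu=\nu(\mu)$. Since $V_\beta\subseteq N$, the ordinal $\delta$ is a cardinal in $V$, and $N$ computes $\nu(\delta)$ correctly. Hence $j(\nu)=\nu(\delta)<\beta$, and so $j\restriction\nu\in N$.

If $\delta>\nu$, then $\{X\subseteq\mathcal P_\mu\nu:j[\nu]\in j(X)\}$ witnesses that $\mu$ is $\nu$-supercompact, which is false. So $\delta\leq\nu$, and $\mu$ is $\lambda$-supercompact for all $\lambda\in[\mu,\delta)$.

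Now let $\delta\leq\lambda<\nu(\delta)$, and let $k:V\to Q$ witness that $\delta$ is $\lambda$-supercompact. By elementarity, $\mu$ is $\lambda$-supercompact in $Q$. Every subset of $\mathcal P_\mu\lambda$ and every function $\mathcal P_\mu\lambda\to\lambda$ belongs to $Q$, since it can be recovered from its image under $k$ and from $k\restriction\lambda$. So $\mu$ is $\lambda$-supercompact in $V$.

Therefore $\nu\geq\nu(\delta)=j(\nu)$. Thus $j(\nu)=\nu$, and $j\restriction V_{\nu+2}$ contradicts Kunen's theorem.
\end{proof}

\section{The Functorial Reflection Principles}

\begin{definition}
Let $M$ be a monoid and $\kappa$ an infinite cardinal.
\begin{enumerate}
\item[] $\FR(M,\kappa)$: Every $M$-set is an image of an $M$-set of size less than $\kappa$.
\item[] $\PFR(M,\kappa)$: Every $M$-set is an image of a family of $M$-sets, each of size less than $\kappa$.
\end{enumerate}
\end{definition}

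Statements (1) and (2) of the introduction are $\FR(M_2,\kappa)$ and $\PFR(M_2,\kappa)$. For some monoids no large cardinals are involved. If $G$ is an infinite group, then $\PFR(G,|G|^+)$ holds in ZFC, because $\prod_{H\leq G}T(G/H)$ acts on any $G$-set orbit by orbit.

\begin{lemma}\label{easy}
Suppose $j:V\to N$ is non-trivial, $M\in V_{\crit(j)}$, and $S$ is a set of $M$-sets. Then every $Y\in j(S)$ is an image of $S$.
\end{lemma}

\begin{proof}
Define $\Phi:\prod_{X\in S}T(X)\to T(Y)$ by $\Phi(b)=j(b)_Y$. This is a monoid homomorphism. Since $j$ fixes $M$ and its elements, $\Phi(\langle m^X\rangle_{X\in S})=m^Y$.
\end{proof}

\begin{proposition}\label{positive}
Let $|M|<\kappa$. If $\kappa$ is strong, then $\PFR(M,\kappa)$ holds. If $\kappa$ is supercompact, then $\FR(M,\kappa)$ holds.
\end{proposition}

\begin{proof}
We may assume that $M\in V_\kappa$. Let $Y$ be an $M$-set whose underlying set is a cardinal.

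If $\kappa$ is strong, take $j:V\to N$ with critical point $\kappa$ and $Y\in V_{j(\kappa)}^N$. Apply lemma \ref{easy} to the set of all $M$-sets in $V_\kappa$.

If $\kappa$ is supercompact, let $j:V\to N$ witness $\lambda$-supercompactness, where $\lambda=\kappa+2^{|Y|}$. Then $Y$, $T(Y)$ and $j\restriction T(Y)$ belong to $N$. The last is a monoid homomorphism $T(Y)\to T(j(Y))^N$ sending each $m^Y$ to $m^{j(Y)}$. So in $N$ the $M$-set $j(Y)$ is an image of an $M$-set of size less than $j(\kappa)$. The conclusion follows by elementarity.
\end{proof}

\section{The elementarity of homomorphisms}

The homomorphisms of lemma \ref{easy} come from elementary embeddings. We now show that every homomorphism with a sufficiently rich range arises in this way.

\begin{theorem}\label{rep}
Let $Y$ be a set with $\omega\subseteq Y$ and $|Y|^{\aleph_0}=|Y|$. There is a countable set $\Me\subseteq T(Y)$ with the following property. Suppose $\vec X=\langle X_i:i\in I\rangle$ is a family of non-empty sets and
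$$\Phi:\prod_{i\in I}T(X_i)\to T(Y)$$
is a monoid homomorphism whose range includes $\Me$. Then there are $j:V\to N$, an index $i^*\in j(I)$, and a bijection $\theta:j(\vec X)_{i^*}\to Y$ such that
$$\theta\circ j(b)_{i^*}=\Phi(b)\circ\theta\qquad\text{for all } b\in\prod_{i\in I}T(X_i).$$
\end{theorem}

\begin{proof}
Fix $p,q\in T(Y)$ such that $y\mapsto(py,qy)$ is a bijection $Y\to Y\times Y$, and denote its inverse by $\langle\cdot,\cdot\rangle$. Let $\Me$ consist of the following maps:
\begin{enumerate}
\item[(a)] $p$, $q$, and the maps $y\mapsto\langle y,py\rangle$ and $y\mapsto\langle y,qy\rangle$;
\item[(b)] the constant maps with values $0,1,2$, and a retraction $t$ of $Y$ onto $\{0,1,2\}$;
\item[(c)] the map $e$ with $e(z)=1$ if $pz=qz$, and $e(z)=0$ otherwise;
\item[(d)] a retraction $r$ of $Y$ onto $\omega$, and a map $s$ with $s(n)=n+1$ for $n\in\omega$;
\item[(e)] maps $p_n$, $n<\omega$, such that $y\mapsto\langle p_ny:n<\omega\rangle$ is onto $Y^\omega$.
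\end{enumerate}

Let $\vec X$ and $\Phi$ be given. We may assume that the $X_i$ are pairwise disjoint. Let $Z=\bigcup_iX_i$, let $\pi:Z\to I$ be the index map, and let $Z_J=\pi^{-1}[J]$ for $J\subseteq I$. We identify $B:=\prod_iT(X_i)$ with the monoid of maps $b:Z\to Z$ such that $\pi b=\pi$, and we write $b\cdot y$ for $\Phi(b)(y)$. For each $m\in\Me$ fix $\bar m\in B$ with $\Phi(\bar m)=m$. Note that the $\bar m$ need not satisfy any of the equations that hold among the maps in $\Me$.

Let $P=\prod_iX_i$, on which $B$ acts coordinatewise. For $x\in P$ define $c_x\in B$ by $c_x(w)=x_{\pi(w)}$. We have $c_xb=c_x$ for all $b\in B$. Taking $b$ with $\Phi(b)$ constant, we see that $\Phi(c_x)$ is constant. Let $[x]$ be its value. Since $bc_x=c_{bx}$,
$$b\cdot[x]=[bx].$$
In particular, by (b), each of $0,1,2$ is of the form $[x]$.

Let $K=\{\bar tx:x\in P\}$. This is the set of all $x\in P$ such that every $x_i$ is in the range of $\bar t$. The values $[x]$ for $x\in K$ are exactly $0,1,2$.

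\begin{claim}\label{c1}
There are $a^0,a^1,a^2\in K$ with $[a^k]=k$ such that, for each $i$, the points $a^0_i,a^1_i,a^2_i$ are either pairwise distinct or all equal.
\end{claim}

\begin{proof}[Proof of claim]
Choose any $a^k\in K$ with $[a^k]=k$, and let $J=\{i:a^0_i=a^1_i\}$. We show that if $u,u'\in K$ agree outside $J$, then $[u]=[u']$.

Suppose not. Consider the four elements of $K$ that agree with $u$ or $u'$ on $J$, and with $a^0$ or $a^1$ outside $J$. The element of $B$ that is the identity on $Z_J$ and is $c_u$ elsewhere sends them to $u$ or $u'$, according to the first choice. The element that is $c_{a^0}$ on $Z_J$ and is the identity elsewhere sends them to $a^0$ or $a^1$, according to the second choice. Since $b\cdot[x]=[bx]$, the four elements have four different values in $\{0,1,2\}$, which is absurd.

The same holds for $\{i:a^0_i=a^2_i\}$ and $\{i:a^1_i=a^2_i\}$. So we may replace $a^1_i$ and $a^2_i$ by $a^0_i$ on the union of the three sets without changing $[a^1]$ or $[a^2]$.
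\end{proof}

For $h:Z\to\{0,1,2\}$ define $\hat h\in B$ by $\hat h(w)=a^{h(w)}_{\pi(w)}$. Then $\hat h=\bar tb$ for some $b\in B$, and so $\hat h\cdot y\in\{0,1,2\}$ for all $y$. Writing $\chi_A$ for the characteristic function of $A$, let
$$U_y=\{A\subseteq Z:\widehat{\chi_A}\cdot y=1\}.$$

\begin{claim}\label{c2}
Each $U_y$ is an ultrafilter on $Z$. Moreover:
\begin{enumerate}
\item[(i)] $A\in U_{b\cdot y}$ if and only if $b^{-1}[A]\in U_y$.
\item[(ii)] The ultrafilter $D=\{J\subseteq I:Z_J\in U_y\}$ does not depend on $y$. For $x\in P$, we have $A\in U_{[x]}$ if and only if $\{i:x_i\in A\}\in D$.
\item[(iii)] If $[x]=[x']$, then $\{i:x_i=x'_i\}\in D$.
\item[(iv)] There is $\Delta\subseteq Z$ such that, for all $z\in Y$, $pz=qz$ if and only if $\Delta\in U_z$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
Let $\varphi$ be a self-map of $\{0,1,2\}$. By claim \ref{c1} there is $b\in B$ with $ba^k=a^{\varphi(k)}$ for all $k$. Then $b\hat h=\widehat{\varphi h}$ and $b\cdot k=\varphi(k)$, so
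$$\widehat{\varphi h}\cdot y=\varphi(\hat h\cdot y).$$
Taking $\varphi=\chi_{\{k\}}$, we get that $h^{-1}[\{k\}]\in U_y$ if and only if $\hat h\cdot y=k$. Thus in every partition of $Z$ into three possibly empty pieces, exactly one piece belongs to $U_y$.

This makes $U_y$ an ultrafilter. Indeed, the partitions $(Z,\emptyset,\emptyset)$ and $(A,Z\setminus A,\emptyset)$ show that $\emptyset\notin U_y$ and that exactly one of $A$, $Z\setminus A$ is in $U_y$. For $A\subseteq A'$, the partition $(A,A'\setminus A,Z\setminus A')$ gives upward closure. The partition $(A\cap A',A\setminus A',Z\setminus A)$ then gives closure under intersections.

Item (i) holds because $\widehat{\chi_A}\,b=\widehat{\chi_{b^{-1}[A]}}$. For (ii), apply (i) to $b=c_x$, noting that $c_x\cdot y=[x]$ for every $y$, that $c_x^{-1}[Z_J]=Z_J$, and that $c_x^{-1}[A]=Z_{\{i:x_i\in A\}}$. For (iii), apply (ii) to $A=\{x_i:i\in I\}$.

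For (iv), let $J=\{i:a^0_i\neq a^1_i\}$. Then $\widehat{\chi_{Z_J}}=c_{a^1}$, so $J\in D$. Hence, by (ii), the set $R=\{a^1_i:i\in I\}$ belongs to $U_1$ and not to $U_0$. By (i), $\Delta=\bar e^{-1}[R]$ is as required.
\end{proof}

From now on, ``almost all $i$'' refers to $D$. For $x,x'\in P$ let
$$L(x,x')=\{w\in Z:\bar pw=x_{\pi(w)}\text{ and }\bar qw=x'_{\pi(w)}\}.$$
By (i) and (ii),
\begin{equation}\label{L}
L(x,x')\in U_{\langle[x],[x']\rangle}.
\end{equation}

\begin{claim}\label{c3}
For almost all $i$, the map $w\mapsto(\bar pw,\bar qw)$ is a bijection $X_i\to X_i\times X_i$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose injectivity fails for almost all $i$. Then there are $x,x'\in P$ that differ at almost all $i$ and satisfy $\bar px=\bar px'$ and $\bar qx=\bar qx'$. (Take $x_i=x'_i$ at the other indices.) It follows that $p[x]=p[x']$ and $q[x]=q[x']$. So $[x]=[x']$, contradicting (iii).

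Suppose surjectivity fails for almost all $i$. Then there are $x,x'\in P$ such that $L(x,x')\cap X_i=\emptyset$ for almost all $i$. This contradicts \eqref{L}.
\end{proof}

Let $E=\{w\in Z:\bar pw=\bar qw\}$.

\begin{claim}\label{c4}
For all $z\in Y$, $pz=qz$ if and only if $E\in U_z$.
\end{claim}

\begin{proof}[Proof of claim]
By (ii) and (iv), it is enough to show that $E\cap X_i=\Delta\cap X_i$ for almost all $i$. Otherwise there is $x\in P$ such that either $x_i\in\Delta\setminus E$ for almost all $i$, or $x_i\in E\setminus\Delta$ for almost all $i$.

In the first case $\Delta\in U_{[x]}$, so $[\bar px]=[\bar qx]$. By (iii), $x_i\in E$ for almost all $i$, a contradiction.

In the second case let $z=\langle[\bar px],[\bar px]\rangle$. By (iv) and \eqref{L}, $\Delta\cap L(\bar px,\bar px)\in U_z$. But by claim \ref{c3}, $L(\bar px,\bar px)\cap X_i=\{x_i\}$ for almost all $i$. So $\Delta\cap L(\bar px,\bar px)$ misses almost every $X_i$, again a contradiction.
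\end{proof}

Applying claim \ref{c4} to $z=c\cdot y$ and using (i), we obtain for all $c\in B$ and $y\in Y$:
\begin{equation}\label{star}
(\bar pc)\cdot y=(\bar qc)\cdot y\quad\text{iff}\quad\{w:\bar pcw=\bar qcw\}\in U_y.
\end{equation}

Let $J\in D$ be the set of indices at which the conclusion of claim \ref{c3} holds. We still have to show that the remaining factors of $B$ play no role.

\begin{claim}\label{c5}
$\Phi(b)$ depends only on $b\restriction Z_J$.
\end{claim}

\begin{proof}[Proof of claim]
Write $B=B'\times B''$, where $B'$ is the product over $J$ and $B''$ is the product over $I\setminus J$. We must show that $\Phi(1,u)=\id$ for all $u\in B''$.

There is $d\in B'$ such that $\bar pd$ and $\bar qd$ are the identity on $Z_J$. For $u\in B''$, \eqref{star} applied to $c=(d,u)$ gives
\begin{equation}\label{junk}
\Phi(1,\bar pu)=\Phi(1,\bar qu).
\end{equation}

Let $m$ be $p$ or $q$, and let $n\in\Me$ be the map $y\mapsto\langle y,my\rangle$. Write $\bar p\bar n=(v_0,u_0)$ and $\bar q\bar n=(v_1,u_1)$. Then $\Phi(v_0,u_0)=\id$ and $\Phi(v_1,u_1)=m$. Also $\Phi(1,u_0)=\Phi(1,u_1)$, by \eqref{junk}. The maps $\Phi(v_0,1)$ and $\Phi(1,u_0)$ commute and their product is the identity, so they are inverse to each other. Hence
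$$m=\Phi(v_1,1)\,\Phi(v_0,1)^{-1}.$$
It follows that every map $\Phi(1,u)$ commutes with both $p$ and $q$.

Now let $u\in B''$ be the restriction of some $c_x$, and let $k=\Phi(1,u)$. Note that $k$ is idempotent. Given $y\in Y$, let $z=\langle y,ky\rangle$. Since $k$ commutes with $p$ and $q$, we have $kz=\langle ky,ky\rangle$, so $E\in U_{kz}$. As $(1,u)$ is the identity on $Z_J\in U_z$, item (i) gives $U_{kz}=U_z$. So $E\in U_z$, and $y=ky$ by claim \ref{c4}. Thus $\Phi(1,u)=\id$.

Finally, $uu'=u$ for every $u'\in B''$, whence $\Phi(1,u')=\id$.
\end{proof}

\begin{claim}\label{c6}
$b\cdot y=b'\cdot y$ if and only if $\{w:bw=b'w\}\in U_y$.
\end{claim}

\begin{proof}[Proof of claim]
By the choice of $J$, there is $c\in B$ such that $\bar pc=b$ and $\bar qc=b'$ on $Z_J$. By claim \ref{c5}, $\Phi(\bar pc)=\Phi(b)$ and $\Phi(\bar qc)=\Phi(b')$. Now apply \eqref{star}.
\end{proof}

We can now construct the embedding. Put $y\leq z$ if $y=b\cdot z$ for some $b\in B$. By (e), every countable subset of $Y$ has an upper bound in this preorder. If $y=b\cdot z$, then by (i) the assignment $[F]_{U_y}\mapsto[F\circ b]_{U_z}$ is an elementary embedding
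$$\Ult(V,U_y)\to\Ult(V,U_z).$$
By claim \ref{c6} it does not depend on the choice of $b$. So these embeddings form a directed system. Let $N$ be its direct limit, not yet known to be well-founded, and let $j$ be the canonical elementary embedding of $V$ into $N$. Write $[F,y]$ for the element of $N$ represented by $[F]_{U_y}$.

Since $\pi b=\pi$ for all $b\in B$, the element $i^*=[\pi,y]$ does not depend on $y$. Let $X^*=j(\vec X)_{i^*}$. By \L o\'s's theorem, the members of $X^*$ are exactly the elements $[b,y]$ with $b\in B$ and $y\in Y$. Given two of them, $[b,y]$ and $[b',y']$, choose $z$, $c$, $c'$ with $y=c\cdot z$ and $y'=c'\cdot z$. By claim \ref{c6},
$$[b,y]=[b',y']\quad\text{iff}\quad[bc,z]=[b'c',z]\quad\text{iff}\quad b\cdot y=b'\cdot y'.$$
So $\theta([b,y])=b\cdot y$ defines an injection from the members of $X^*$ to $Y$. It is onto, since $\theta([1,y])=y$. Finally, $j(b')_{i^*}$ sends $[b,y]$ to $[b'b,y]$, and so $\theta\circ j(b')_{i^*}=\Phi(b')\circ\theta$.

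\begin{claim}
$N$ is well-founded.
\end{claim}

\begin{proof}[Proof of claim]
In $N$, let $W$ be the range of $j(\bar r)_{i^*}$ and let $s^*=j(\bar s)_{i^*}$. Under $\theta$, the members of $W$ correspond to the natural numbers, and $s^*$ acts on them as the successor function. Let $x_0=\theta^{-1}(0)$. Then $N$ satisfies that $s^*$ maps $W$ injectively into $W\setminus\{x_0\}$. So $N$ satisfies that $n\mapsto(s^*)^n(x_0)$ is an injection of $\omega$ into $W$. The standard $n$ already exhaust $W$, so $N$ has no nonstandard natural numbers.

The same is then true of each $\Ult(V,U_y)$. So each $U_y$ is countably complete, and each of these ultrapowers is well-founded. Any countably many elements of $N$ come from a single one of them. Hence $N$ has no infinite descending sequence.
\end{proof}

The directed system is indexed by a set, so $N$ is set-like. Replacing $N$ by its transitive collapse completes the proof of theorem \ref{rep}.
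\end{proof}

\section{The main theorems for strong and supercompact cardinals}

For a pair $X=\langle X,f,g\rangle$ let $m_n=f^2g^nfg$. Define a structure $\Dec(X)=\langle X,\varepsilon,R\rangle$ by
\begin{align*}
x\mathrel\varepsilon x'&\quad\text{iff}\quad\exists w\,(m_1w=x\wedge m_2w=x'\wedge m_3w=m_4w),\\
x\in R&\quad\text{iff}\quad m_5x=m_4x.
\end{align*}
This definition is first-order in $X$. So it is absolute for transitive models and is preserved by isomorphisms.

\begin{definition}
Let $\beta$ be a limit ordinal of uncountable cofinality, and let $A\subseteq V_\beta$. A \emph{code} for $\langle V_\beta,\in,A\rangle$ is a pair $Y=\langle V_\beta,f,g\rangle$ such that $\Dec(Y)=\langle V_\beta,\in,A\rangle$ and the monoid generated by $f$ and $g$ includes a set $\Me$ of the form (a)--(e) in the proof of theorem \ref{rep}.
\end{definition}

Codes always exist. Since $V_\beta$ is closed under $\omega$-sequences, we may choose such an $\Me$. Let $m_1=p$ and $m_2=q$. Let $m_3$ be the characteristic function of $\{z:pz\in qz\}$, let $m_4$ be constant with value $1$, and let $m_5=\chi_A$. Let the remaining $m_n$ enumerate $\Me$, and apply lemma \ref{banach}.

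\begin{lemma}\label{decode}
Let $Y$ be a code for $\langle V_\beta,\in,A\rangle$. Suppose $Y$ is an image of a family $\vec X$ of pairs, and let $j:V\to N$, $i^*$ and $\theta$ be given by theorem \ref{rep} for a homomorphism witnessing this. Then:
\begin{enumerate}
\item $V_\beta\subseteq N$, and $\theta\in N$ is an isomorphism from $\Dec(j(\vec X)_{i^*})$ to $\langle V_\beta,\in,A\rangle$.
\item If $|X_i|<\kappa$ for all $i$, then $\beta<j(\kappa)$.
\item If the family has a single member, then $A$ is in the range of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\theta$ is an isomorphism of pairs from $X^*=j(\vec X)_{i^*}$ to $Y$. Hence it is an isomorphism from $\Dec(X^*)$ to $\langle V_\beta,\in,A\rangle$. So it is the transitive collapsing map of $\Dec(X^*)$, which belongs to $N$. This gives (1).

For (2), in $N$ we have $\beta\leq|V_\beta|=|X^*|<j(\kappa)$.

For (3), let $X$ be the single member, so that $X^*=j(X)$. By elementarity $\Dec(X)$ is well-founded and extensional, and $j$ sends its transitive collapse to $\langle V_\beta,\in,A\rangle$.
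\end{proof}

\begin{theorem}\label{thmstrong}
The following are equivalent for an infinite cardinal $\kappa$:
\begin{enumerate}
\item There is a strong cardinal less than or equal to $\kappa$.
\item Every pair is an image of a family of pairs of size less than $\kappa$.
\item For every monoid $B$ and all $u,v\in B$, if every pair of size less than $\kappa$ is of the form $\langle X,u^X,v^X\rangle$ for some $B$-set $X$, then so is every pair.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from proposition \ref{positive}.

(2)$\Rightarrow$(3): Let $Y$ be an image of a family $\vec X$ of pairs of size less than $\kappa$. Choose an action of $B$ extending each $X_i$. Compose the resulting homomorphism $B\to\prod_iT(X_i)$ with the homomorphism given by lemma \ref{kan}.

(3)$\Rightarrow$(2): Let $S$ be the set of pairs whose underlying set is a cardinal less than $\kappa$. Apply (3) to $B=\prod_{X\in S}T(X)$, where $u$ and $v$ are the tuples of first and of second maps. The hypothesis of (3) holds by means of the projections, and its conclusion says that every pair is an image of $S$.

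(2)$\Rightarrow$(1): Let $\beta>\kappa$ have uncountable cofinality, and apply (2) to a code for $\langle V_\beta,\in,\emptyset\rangle$. Lemma \ref{decode} gives $j:V\to N$ with $V_\beta\subseteq N$ and $j(\kappa)>\beta>\kappa$. So $\crit(j)\leq\kappa$. Now use proposition \ref{extract}(1).
\end{proof}

\begin{theorem}\label{thmsc}
The following are equivalent for an infinite cardinal $\kappa$:
\begin{enumerate}
\item There is a supercompact cardinal less than or equal to $\kappa$.
\item Every pair is an image of a pair of size less than $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from proposition \ref{positive}.

(2)$\Rightarrow$(1): Let $\beta>\kappa$ have uncountable cofinality, and apply (2) to a code for $\langle V_\beta,\in,\{\kappa\}\rangle$. Lemma \ref{decode} gives $j:V\to N$ with $V_\beta\subseteq N$, $j(\kappa)>\kappa$, and $\kappa=j(\bar\kappa)$ for some $\bar\kappa$. Then $\bar\kappa<\kappa$, so $\crit(j)\leq\bar\kappa$ and $j(\crit(j))\leq\kappa$. Now use proposition \ref{extract}(2).
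\end{proof}

For the parameterized versions we need to raise the critical point. Since the small $M$-sets are arbitrary, this has to be enforced by the relations of $M$.

\begin{proposition}\label{above}
For every infinite ordinal $\gamma$ there is a monoid $M_\gamma$ of size $|\gamma|$ such that, for every $\kappa$:
\begin{enumerate}
\item $\PFR(M_\gamma,\kappa)$ implies that there is a strong cardinal in $[\gamma,\kappa]$.
\item $\FR(M_\gamma,\kappa)$ implies that there is a supercompact cardinal in $[\gamma,\kappa]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H\subseteq T(\gamma)$ be the semigroup consisting of $\id_\gamma$ and the maps that are constant outside a finite set. Let $M_\gamma$ be the free product of $M_2$ with the monoid obtained from $H$ by adjoining a new identity.

For $\beta>\gamma$, make any code on $V_\beta$ into an $M_\gamma$-set $Y$ as follows. Fix a retraction $\rho:V_\beta\to\gamma$, and let $h\in H$ act as $h\circ\rho$. Suppose $Y$ is an image of a family $\vec X$ of $M_\gamma$-sets. Apply theorem \ref{rep} to a homomorphism witnessing this. The same homomorphism works for the underlying pairs, so lemma \ref{decode} applies. Moreover, $X^*=j(\vec X)_{i^*}$ is a $j(M_\gamma)$-set, and
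$$\theta(j(m)\cdot x)=m\cdot\theta(x)\qquad\text{for all }m\in M_\gamma,\ x\in X^*.$$

We show that $j$ moves no ordinal below $\gamma$. Suppose $\mu=\crit(j)<\gamma$. For $\eta<j(\gamma)$ let $k_\eta\in j(H)$ be the constant map with value $\eta$, and fix $x\in X^*$. For $\xi<\gamma$, the map $k_{j(\xi)}$ is the image under $j$ of the constant map with value $\xi$. So $\theta(k_{j(\xi)}\cdot x)=\xi$.

Since $k_\mu=j(\id_\gamma)k_\mu$, the element $\theta(k_\mu\cdot x)$ lies in the range of $\rho$. Hence it is some $\xi<\gamma$, and therefore $k_\mu\cdot x=k_{j(\xi)}\cdot x$. But $\mu\neq j(\xi)$, so there is $h\in j(H)$ with $h(\mu)=0$ and $h(j(\xi))=1$. Applying $h$ gives $k_0\cdot x=k_1\cdot x$. Applying $\theta$ then gives $0=1$, a contradiction.

So the embeddings obtained in the proofs of theorems \ref{thmstrong} and \ref{thmsc} now have critical point at least $\gamma$. Proposition \ref{extract} gives both conclusions.
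\end{proof}

Propositions \ref{positive} and \ref{above} yield the following.

\begin{theorem}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item $\PFR(M,\kappa)$ holds for all monoids $M$ of size less than $\kappa$ if and only if $\kappa$ is strong or a limit of strong cardinals.
\item $\FR(M,\kappa)$ holds for all monoids $M$ of size less than $\kappa$ if and only if $\kappa$ is supercompact or a limit of supercompact cardinals.
\end{enumerate}
\end{theorem}

Let $\mathcal K$ be a class of monoids. It satisfies the \emph{solution set condition} if for every monoid $M$ there is a set of homomorphisms from $M$ to members of $\mathcal K$ such that every homomorphism from $M$ to a member of $\mathcal K$ factors through one of them. It is \emph{weakly reflective} if a single homomorphism always suffices.

\begin{corollary}\label{corstrong}
The following are equivalent:
\begin{enumerate}
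\item There is a proper class of strong cardinals.
\item $\mathbf{\Sigma_2}$-$\WVP$.
\item The class of products of full transformation monoids is weakly reflective in the category of monoids.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{corsc}
The following are equivalent:
\begin{enumerate}
\item There is a proper class of supercompact cardinals.
\item $\mathbf{\Sigma_2}$-$\VP$.
\item The class of full transformation monoids satisfies the solution set condition in the category of monoids.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of both corollaries]
The equivalence of (1) and (2) is proved in \cite{BW} for the first corollary, and in \cite{Ba, BCMR} for the second.

Let $S_\kappa$ be the set of $M$-sets whose underlying set is a cardinal less than $\kappa$. A homomorphism into a product can be factored one coordinate at a time. So $\PFR(M,\kappa)$ implies that $M\to\prod_{X\in S_\kappa}T(X)$ is a weak reflection. Conversely, a weak reflection $M\to\prod_iT(X_i)$ yields $\PFR(M,\kappa)$ for any $\kappa$ above all $|X_i|$. In the same way, $M$ has a solution set if and only if $\FR(M,\kappa)$ holds for some $\kappa$. Hence (1) and (3) are equivalent, by propositions \ref{positive} and \ref{above}.
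\end{proof}

\section{The general case}

We now replace the class of all pairs by an arbitrary subclass. In this section $\delta$ is either an inaccessible cardinal or $\OR$. In the second case, a subset of $V_\delta$ means a class definable with parameters, and the statements below are schemata.

Recall that $\delta$ is \emph{Woodin} if for every $A\subseteq V_\delta$ there is $\kappa<\delta$ with the following property: for every $\beta<\delta$ there is $j:V\to N$ with $\crit(j)=\kappa$, $j(\kappa)>\beta$, $V_\beta\subseteq N$ and $j(A)\cap V_\beta=A\cap V_\beta$ (\cite{Kan} 26.14). By \cite{W} and \cite{BW}, $\OR$ is Woodin if and only if $\WVP$ holds.

\begin{theorem}\label{thmwoodin}
The following are equivalent:
\begin{enumerate}
\item $\delta$ is Woodin.
\item For every collection $\Ce\subseteq V_\delta$ of pairs there is $S\subseteq\Ce$, with $S\in V_\delta$, such that every member of $\Ce$ is an image of $S$.
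\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): Take $\kappa$ as in the definition for $A=\Ce$, and let $S=\Ce\cap V_\kappa$. Given $Y\in\Ce$, choose $\beta<\delta$ with $Y\in V_\beta$, and a corresponding $j$. Then $Y\in j(\Ce)\cap V^N_{j(\kappa)}=j(S)$. So $Y$ is an image of $S$, by lemma \ref{easy}.

(2)$\Rightarrow$(1): Given $A\subseteq V_\delta$, let $\Ce$ consist of all codes for the structures $\langle V_\beta,\in,A\cap V_\beta\rangle$, where $\beta<\delta$ has uncountable cofinality. Let $S$ be given by (2), and choose $\kappa<\delta$ with $S\in V_\kappa$.

Fix $\beta\in(\kappa,\delta)$ of uncountable cofinality, and apply lemma \ref{decode} to a member of $\Ce$ with underlying set $V_\beta$. We get $j:V\to N$ with $V_\beta\subseteq N$, and $X^*\in j(S)$ with
$$\Dec(X^*)\cong\langle V_\beta,\in,A\cap V_\beta\rangle.$$
By elementarity, $\Dec(X^*)=\langle V^N_\alpha,\in,j(A)\cap V^N_\alpha\rangle$ for some $\alpha<j(\kappa)$. Isomorphic transitive structures are equal. Hence $\beta=\alpha<j(\kappa)$ and $j(A)\cap V_\beta=A\cap V_\beta$. In particular, $\crit(j)\leq\kappa$.

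Some $\mu\leq\kappa$ is the critical point for unboundedly many $\beta<\delta$. By lemma \ref{iterate}, $\mu$ is as required for $A$.
\end{proof}

Say that $\delta$ is \emph{Vop\v{e}nka} if every collection $\mathcal A\subseteq V_\delta$ of structures for a fixed finite language, with $\mathcal A\notin V_\delta$, contains distinct structures one of which is elementarily embeddable into the other. For $\delta=\OR$ this is one of the usual forms of $\VP$ (see \cite{AR}, Chapter 6, and \cite{Kan}, section 24).

\begin{theorem}\label{thmvop}
The following are equivalent:
\begin{enumerate}
\item $\delta$ is Vop\v{e}nka.
\item Every collection $\Ce\subseteq V_\delta$ of pairs whose sizes are unbounded in $\delta$ contains $X$ and $Y$ such that $|X|<|Y|$ and $Y$ is an image of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): For an infinite cardinal $\lambda$, let $\Ce_\lambda$ be the set of pairs on $\lambda$ that are isomorphic to a member of $\Ce$. Apply (1) to the structures $\langle V_{\lambda+\omega},\in,\lambda,\Ce_\lambda\rangle$ with $\Ce_\lambda\neq\emptyset$, where $\lambda$ and $\Ce_\lambda$ are constants. We obtain an elementary embedding $k$ between two of them, with $k(\lambda)=\lambda'>\lambda$. For any $X\in\Ce_\lambda$ we have $k(X)\in\Ce_{\lambda'}$. The homomorphism $k\restriction T(\lambda):T(\lambda)\to T(\lambda')$ shows that $k(X)$ is an image of $X$.

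(2)$\Rightarrow$(1): Given $\mathcal A$, let $\Ce$ consist of all codes for the structures $\langle V_\beta,\in,\{\mathfrak A\}\rangle$, where $\mathfrak A\in\mathcal A$ and $\beta=\mathrm{rank}(\mathfrak A)+\omega_1$. Let $X$ and $Y$ be given by (2), and let $\mathfrak A$ and $\mathfrak B$ be the corresponding members of $\mathcal A$. These are distinct, because $|X|<|Y|$. By lemma \ref{decode} there is $j:V\to N$ such that $j(\Dec(X))\cong\Dec(Y)$. Both structures are transitive, so they are equal, and $j(\mathfrak A)=\mathfrak B$. Thus $j$ restricts to an elementary embedding of $\mathfrak A$ into $\mathfrak B$.
\end{proof}

We leave three questions open. Do theorems \ref{thmstrong} and \ref{thmsc} remain true for sets with a single self-map? Do they remain true for pairs of linear operators and additive functors on vector spaces? Is there a statement of the same kind, with no definability or preservation hypothesis, that is equivalent to the existence of an extendible cardinal?

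\end{document}
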